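\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}
\title{A Short Proof of the Devron Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of M. Glick's theorems that the doubly periodic octahedron recurrence and $Y$-system have the Devron property. The main tool is the fact that a square matrix of indeterminates with no repetition in any row or column has nonzero determinant. The method also gives the exact width for the $Y$-system, where Glick proved an upper bound. A separate short argument recovers his theorems on the discrete Toda system and polygon recutting.
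\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a birational map is started at a state from which it cannot be run backwards. For a number of integrable systems, the orbit then looks generic for a long time, until at a predictable moment it reaches a state from which it cannot be run forwards. R. Schwartz found this behavior in the pentagram map and related it to Dodgson's condensation \cite{S}. M. Glick \cite{G} named it the Devron property and established it for several other systems. The number of steps between the two singular states is called the width.

The central results of \cite{G} concern two recurrences whose initial data are periodic under an arbitrary lattice $\Lambda\subseteq\Z^2$. For the octahedron recurrence the width is $M-1$, where $M$ is the shortest period along a coordinate axis \cite[Theorem 4.5]{G}. For the $Y$-system it is at most $n-1$, where $n$ is the index of $\Lambda$ \cite[Theorem 5.8]{G}. We reprove both. Glick's theorems on pentagram maps are translations of the second result into geometric language, and we do not repeat the translation.

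As in \cite{G}, we solve the octahedron recurrence by condensation, so that its values are rescaled minors of a periodic matrix. The difficulty is to show that these minors do not vanish too early. Glick devotes a section to constructing a suitable zero-one matrix, first under a divisibility hypothesis and then in general by an arithmetic reduction. We observe that no construction is needed. In a block of size at most $M$, the general periodic matrix has no variable twice in a row or column, and a three-line induction shows that every such determinant is nonzero. The induction comes from a different subject. It is implicit in B. Arsovski's proof of Snevily's conjecture \cite{Ar} and was isolated by G. Harcos, G. K\'arolyi, and G. K\'os \cite[Lemma 4]{HKK}.

For the $Y$-system we keep two of Glick's ideas: lifting a matrix through double ratios, and telescoping over a rectangle. We use a single infinite lift and the standard substitution from $T$-systems to $Y$-systems (see \cite{KNS}). This removes the $F$-polynomials and the comparison of differently normalized lifts, and the upper bound becomes the statement that a sum of $n$ rank one matrices has rank at most $n$. The induction above then shows that the width is exactly $n-1$, as Glick expected from experiments \cite[Remark 5.9]{G}.

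The two remaining systems for which \cite{G} proves the Devron property are a discrete Toda system and V. Adler's polygon recutting \cite{Ad}. The original proofs use braid relations for an auxiliary system running in the transverse direction. We replace these by the observation that a certain product of $2\times2$ matrices is scalar. Descriptions of recutting by matrix refactorization go back to Adler, and ours is a complex form of the quaternionic one of A. Izosimov \cite{I}.

Among later works, Z. Yao \cite{Y} located the point of collapse for pentagram maps. N. Affolter, B. de Tili\`ere, and P. Melotti \cite{AdTM1,AdTM2} used dimer expansions to prove the Devron property for the Schwarzian octahedron recurrence and many geometric systems, recutting among them. Their theorems bound the number of steps from above. We know of no earlier proof that Glick's bound for the $Y$-system is sharp for every lattice.

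Section~\ref{secDef} recalls the definition. Sections~\ref{secMat} and~\ref{secOct} contain the whole proof for the octahedron recurrence. Section~\ref{secY} treats the $Y$-system, and Section~\ref{secToda} the last two systems. Apart from elementary algebra, the only result used without proof is the Desnanot--Jacobi identity \eqref{eqDJ}.

\section{Main definition}\label{secDef}

Let $F:X\to X$ be a birational map. The image $F^N(U)$ of a set $U$ consists of the values of the rational map $F^N$, in lowest terms, at those points of $U$ where it is defined. A statement holds for \emph{generic} $x\in U$ if it holds on a dense Zariski open subset of $U$.

\begin{defin}[{\cite[Definition 2.1]{G}}]
Subsets $U,V\subseteq X$ form a \emph{Devron pair} of \emph{width} $N$ if
\begin{enumerate}
\item iterating $F$ from $V$, or $F^{-1}$ from $U$, meets a singularity within a few steps;
\item $F^N(U)\subseteq V$ and $F^{-N}(V)\subseteq U$;
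\item for generic $x\in U$, the map $F^N$ is defined at $x$ and $F^{-N}$ is defined at $F^N(x)$.
\end{enumerate}
\end{defin}

As in the proofs in \cite{G}, condition (1) means that applying the defining formula one step at a time leads to a division by zero. We allow $N=0$ so as not to exclude trivial cases.

Call a step $x\mapsto F(x)$ \emph{regular} if no denominator vanishes in the formula for $F$ at $x$ or in that for $F^{-1}$ at $F(x)$. A \emph{time reversal} is an everywhere defined algebraic involution $\iota$ of $X$ that exchanges $U$ with $V$ and conjugates the formula for $F$ into the one for $F^{-1}$.

\begin{lem}\label{lemCheck}
Suppose that $V$ is closed and that a time reversal exists. Suppose also that iterating $F$ from $V$ meets a singularity within a few steps, and that for generic $x\in U$ the first $N$ steps are regular and end in $V$. Then $U,V$ is a Devron pair of width $N$.
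\end{lem}

\begin{proof}
Condition (3) is immediate. The map $F^N$ is continuous where defined and sends a dense subset of $U$ into the closed set $V$, so $F^N(U)\subseteq V$. The time reversal supplies the other halves of (1) and (2).
\end{proof}

\section{Periodic matrices}\label{secMat}

Let $C=(C(i,j))_{i,j\in\Z}$ be an infinite complex matrix. Call it \emph{nowhere zero} if all its entries are nonzero. Write
\[
D_k(i,j)=\det\big(C(i+p,j+q)\big)_{0\le p,q<k},\qquad D_0(i,j)=1,
\]
for its consecutive minors, and regard each $D_k$ as another infinite matrix. The Desnanot--Jacobi identity states that for $k\geq1$
\begin{multline}\label{eqDJ}
D_{k+1}(i,j)\,D_{k-1}(i+1,j+1)\\
=D_k(i,j)\,D_k(i+1,j+1)-D_k(i,j+1)\,D_k(i+1,j).
\end{multline}
A matrix has rank at most one exactly when it has the form $(\mu_i\nu_j)$. If $C$ is nowhere zero, it suffices for this that $D_2=0$, since adjacent rows are then proportional.

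Fix a subgroup $\Lambda\subseteq\Z^2$ of finite index $n$. Let $\Mat(\Lambda)\cong\C^n$ be the space of matrices whose $(i,j)$ entry depends only on the coset $(i,j)+\Lambda$. Let $M$ be the least positive integer for which $\Lambda$ contains $(M,0)$ or $(0,M)$.

\begin{lem}[cf.\ \cite{Ar,HKK}]\label{lemLatin}
Suppose that each entry of a finite square matrix is an indeterminate, and that no indeterminate occurs twice in the same row or column. Then the determinant is a nonzero polynomial.
\end{lem}

\begin{proof}
Choose an indeterminate $x$ that occurs, say $r$ times. Its occurrences lie in $r$ different rows and $r$ different columns. The coefficient of $x^r$ in the determinant is therefore, up to sign, the minor obtained by deleting those rows and columns. This is nonzero by induction, the empty minor being $1$.
\end{proof}

\begin{prop}\label{propMinors}
Every matrix in $\Mat(\Lambda)$ has $D_{M+1}=0$. For a generic one, $D_1,\ldots,D_M$ are nowhere zero.
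\end{prop}

\begin{proof}
A consecutive block of size $M+1$ has two equal rows or two equal columns. In a consecutive block of size at most $M$, two positions in the same row or column lie in different cosets of $\Lambda$, by the minimality of $M$. By Lemma~\ref{lemLatin}, the determinant of such a block is a nonzero polynomial on $\Mat(\Lambda)$. Periodicity leaves only finitely many of these polynomials, so generically none of them vanishes.
\end{proof}

The periodic matrices of rank at most one can form a reducible variety. The next lemma ensures that our arguments reach every component.

\begin{lem}\label{lemDense}
Among the matrices of rank at most one in $\Mat(\Lambda)$, the nowhere zero ones are dense.
\end{lem}

\begin{proof}
The zero matrix is a limit of nonzero constant matrices. If $A=(\mu_i\nu_j)\neq0$ is periodic, then $\mu$ and $\nu$ are nonzero sequences of period $n$. The matrix with entries
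\[
\sum_{0\le p,q<n}\varepsilon^{p+q}A(i+p,j+q)=\Big(\sum_{0\le p<n}\varepsilon^p\mu_{i+p}\Big)\Big(\sum_{0\le q<n}\varepsilon^q\nu_{j+q}\Big)
\]
is periodic and tends to $A$ as $\varepsilon\to0$. For small $\varepsilon\ne0$ it is nowhere zero and has rank one.
\end{proof}

\section{The octahedron recurrence}\label{secOct}

The octahedron recurrence relates values $f_{i,j,k}$, with $i+j+k$ even, by
\[
f_{i,j,k-1}f_{i,j,k+1}=f_{i-1,j,k}f_{i+1,j,k}-f_{i,j-1,k}f_{i,j+1,k}.
\]
Arrange the $k$th layer as a matrix by setting $f_k(i,j)=f_{i+j+k,\,j-i,\,k}$. The recurrence takes the same shape as \eqref{eqDJ}:
\begin{multline}\label{eqOct}
f_{k+1}(i,j)\,f_{k-1}(i+1,j+1)\\
=f_k(i,j)\,f_k(i+1,j+1)-f_k(i,j+1)\,f_k(i+1,j).
\end{multline}
It defines a birational map $F:(f_{k-1},f_k)\mapsto(f_k,f_{k+1})$ of $\Mat(\Lambda)^2$. In \cite{G} the two layers are interleaved in one array and the parity of $k$ is recorded. That map differs from $F$ only by translations of the indices, which affect nothing below. Put
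\[
U=\{(A,B):\operatorname{rank}A\le1\},\qquad V=\{(A,B):\operatorname{rank}B\le1\}.
\]
Equation \eqref{eqOct} is preserved by $(i,j,k)\mapsto(-i,-j,-k)$, so
\begin{equation}\label{eqReverse}
\iota(A,B)=(B^\circ,A^\circ),\qquad\text{where }A^\circ(i,j)=A(-i,-j),
\end{equation}
is a time reversal.

\begin{thm}\label{thmOct}
For every $\Lambda$, the sets $U,V$ form a Devron pair for $F$ of width $M-1$.
\end{thm}

\begin{proof}
Starting from $V$, the next layer is zero if it is defined, so a division by zero occurs within three steps.

Let $(A,B)\in U$ be generic, and let $D_k$ denote the minors of $B$. By Lemma~\ref{lemDense} and Proposition~\ref{propMinors}, the matrices $A,D_1,\ldots,D_M$ are nowhere zero and $D_{M+1}=0$. Write $A=(\mu_i\nu_j)$, choose nonzero $\alpha_i,\beta_j$ with $\mu_i=\alpha_{i+1}/\alpha_i$ and $\nu_j=\beta_{j+1}/\beta_j$, and set
\[
f_k(i,j)=\frac{\alpha_{i+1}\beta_{j+1}}{\alpha_{i+k}\beta_{j+k}}\,D_k(i,j).
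\]
Then $f_0=A$ and $f_1=B$. Moreover \eqref{eqOct} holds, since it is \eqref{eqDJ} multiplied by
\[
\frac{\alpha_{i+1}\alpha_{i+2}\,\beta_{j+1}\beta_{j+2}}{\alpha_{i+k}\alpha_{i+k+1}\,\beta_{j+k}\beta_{j+k+1}}.
\]
The layers $f_0,\ldots,f_M$ are nowhere zero, so the first $M-1$ steps are regular and lead to $(f_{M-1},f_M)$. Since $f_{M+1}=0$, equation \eqref{eqOct} shows that the consecutive $2\times2$ minors of $f_M$ vanish. Thus $f_M$ has rank one, and Lemma~\ref{lemCheck} applies.
\end{proof}

\section{$Y$-Systems}\label{secY}

With its layers arranged as matrices in the same way, the $Y$-system reads
\begin{multline}\label{eqY}
Y_{k+1}(i,j)\,Y_{k-1}(i+1,j+1)\\
=\frac{(1+Y_k(i,j+1))\,(1+Y_k(i+1,j))}{(1+Y_k(i,j)^{-1})\,(1+Y_k(i+1,j+1)^{-1})}.
\end{multline}
For $A\in\Mat(\Lambda)$, let $\Pi(A)$ be the product of its entries over $\Z^2/\Lambda$. Multiplying \eqref{eqY} over $\Z^2/\Lambda$ gives $\Pi(Y_{k+1})\Pi(Y_{k-1})=\Pi(Y_k)^2$. Hence $G:(Y_{k-1},Y_k)\mapsto(Y_k,Y_{k+1})$ is a birational map of
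\[
\overline X=\{(A,B)\in\Mat(\Lambda)^2:\Pi(A)=\Pi(B)\neq0\}.
\]
This is the hypersurface $\rho=1$ of \cite{G}, where the entries of $A$ are stored as reciprocals. Writing $-1$ for the constant matrix, put
\[
\overline U=\{(A,B)\in\overline X:A=-1\},\qquad
\overline V=\{(A,B)\in\overline X:B=-1\}.
\]
Again \eqref{eqReverse} is a time reversal. The points of $\overline U$ are the pairs $(-1,-Q)$ with $Q$ in the irreducible variety
\[
T=\{Q\in\Mat(\Lambda):\Pi(Q)=1\}\cong(\C^*)^{n-1}.
\]

The \emph{double ratio} of a nowhere zero matrix $C$ is the matrix
\[
\delta C(i,j)=\frac{C(i,j+1)\,C(i+1,j)}{C(i,j)\,C(i+1,j+1)}.
\]
Call $C$ a \emph{lift} of $Q$ if $\delta C=Q$. To find a lift, put ones in row $0$ and column $0$ and solve for the other entries, which are Laurent monomials in the entries of $Q$. The entrywise quotient of two lifts has rank one, so they differ by rescaling rows and columns. For $Q\in T$, whether a minor $D_k(i,j)$ of a lift vanishes therefore depends only on $Q$, on $k$, and on the coset $(i,j)+\Lambda$.

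\begin{prop}\label{propSolve}
Let $m\geq1$, and suppose that the minors $D_1,\ldots,D_m$ of $C$ are nowhere zero. Set $Y_k=-\delta D_k$ for $0\le k\le m$, so that $Y_0=-1$ and $Y_1=-\delta C$. Then \eqref{eqY} holds for $1\le k<m$. For $1\le k\le m$, we have $Y_k(i,j)=-1$ if and only if $D_{k+1}(i,j)=0$.
\end{prop}

\begin{proof}
Let $E(i,j)=D_{k+1}(i,j)D_{k-1}(i+1,j+1)$. By \eqref{eqDJ},
\begin{align*}
1+Y_k(i,j)&=\frac{E(i,j)}{D_k(i,j)\,D_k(i+1,j+1)},\\
1+Y_k(i,j)^{-1}&=\frac{-E(i,j)}{D_k(i,j+1)\,D_k(i+1,j)}.
\end{align*}
The first formula gives the last assertion. On substituting both into the right side of \eqref{eqY}, all factors $D_k$ cancel. What remains is $\delta E(i,j)$, which equals the left side.
\end{proof}

Choose a basis of $\Lambda$ of the form $(a,0),(s,b)$ with $a,b>0$. Then $n=ab$, and any rectangle of $a$ consecutive rows and $b$ consecutive columns meets each coset of $\Lambda$ once.

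\begin{prop}\label{propRank}
A lift $C$ of any $Q\in T$ has rank at most $n$. In particular $D_{n+1}=0$.
\end{prop}

\begin{proof}
The product of $\delta C$ over an $a\times b$ rectangle telescopes, giving
\[
\frac{C(i,j+b)\,C(i+a,j)}{C(i,j)\,C(i+a,j+b)}=\Pi(Q)=1 .
\]
So the restriction of $C$ to each of the $n$ cosets of $a\Z\times b\Z$ has rank one. Extending these restrictions by zero expresses $C$ as a sum of $n$ matrices of rank one.
\end{proof}

These two propositions already give Glick's upper bound (see Remark~\ref{rmkBound}). For the exact width we must also show that smaller minors do not vanish. We reduce this to Lemma~\ref{lemLatin} by taking leading coefficients.

\begin{lem}\label{lemSort}
Let $H$ be a $k\times k$ matrix of polynomials not involving $t$. Let $u_1<\cdots<u_k$ and $w_1,\ldots,w_k$ be integers. Group the columns by the value of $w_j$, and order the groups by increasing value. Cut the rows into successive runs of the same sizes, and pair the runs with the groups in order. If each of the resulting square blocks of $H$ has nonzero determinant, then $\det\big(t^{u_iw_j}H(i,j)\big)\ne0$.
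\end{lem}

\begin{proof}
The term of a permutation $\pi$ carries the exponent $\sum_iu_iw_{\pi(i)}$ of $t$. If $i<i'$ and $w_{\pi(i)}>w_{\pi(i')}$, then exchanging $\pi(i)$ and $\pi(i')$ raises the exponent. So the exponent is largest exactly when $w_{\pi(1)}\le\cdots\le w_{\pi(k)}$. The coefficient of this power of $t$ is, up to sign, the product of the block determinants.
\end{proof}

\begin{prop}\label{propSharp}
For generic $Q\in T$, the minors $D_1,\ldots,D_n$ of a lift are nowhere zero.
\end{prop}

\begin{proof}
These are finitely many open conditions on the irreducible variety $T$, so it is enough to satisfy each one separately. Put $d=\gcd(a,s)$. Let $v_i$ be the remainder of $i$ modulo $d$, and $w_j$ the remainder of $j$ modulo $b$. Let $x$ be the $\Lambda$-periodic matrix with one indeterminate for each coset. With two further indeterminates $z,t$, define
\[
H(i,j)=z^{jv_i}\,x(i,j),\qquad C(i,j)=t^{iw_j}H(i,j).
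\]
Then
\[
\delta C(i,j)=t^{w_j-w_{j+1}}\,z^{v_i-v_{i+1}}\,\delta x(i,j).
\]
Since $\Lambda\subseteq d\Z\times b\Z$, the right side is a product of quotients of $\Lambda$-periodic matrices by their translates. Hence $\delta C\in T$ for all nonzero values of the indeterminates. It remains to show that each consecutive minor of $C$ of size at most $n$ is a nonzero Laurent polynomial. This takes three steps.
\begin{enumerate}
\item A minor of $x$ of size at most $a/d$ is nonzero if its rows and columns form progressions with differences $d$ and $b$ respectively. Indeed, neither $(ld,0)$ nor $(0,lb)$ lies in $\Lambda$ unless $a/d$ divides $l$, so Lemma~\ref{lemLatin} applies.
\item A minor of $H$ of size at most $a$ is nonzero if its rows are consecutive and its columns form a progression with difference $b$. Apply Lemma~\ref{lemSort} to the transpose, with $z$ in place of $t$. Each class modulo $d$ contains at most $a/d$ of the rows, so the blocks are as in (1).
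\item A consecutive minor of $C$ of size at most $ab=n$ is nonzero. Apply Lemma~\ref{lemSort} again. Each class modulo $b$ contains at most $a$ of the columns, so the blocks are as in (2).\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{thmY}
For every $\Lambda$, the sets $\overline U,\overline V$ form a Devron pair for $G$ of width exactly $n-1$.
\end{thm}

\begin{proof}
On $\overline V$ the denominator in \eqref{eqY} vanishes. Let $(-1,-Q)\in\overline U$ be generic, and apply Proposition~\ref{propSolve} with $m=n$ to a lift of $Q$. By Proposition~\ref{propSharp}, the layers $Y_0,\ldots,Y_n$ are defined and nowhere zero, and no entry of $Y_1,\ldots,Y_{n-1}$ equals $-1$. So the first $n-1$ steps are regular and lead to $(Y_{n-1},Y_n)$, and $\overline V$ is not reached sooner. By Proposition~\ref{propRank} we have $Y_n=-1$. Lemma~\ref{lemCheck} completes the proof.
\end{proof}

\begin{rmk}\label{rmkBound}
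Lemma~\ref{lemSort} and Proposition~\ref{propSharp} can be skipped if one wants only \cite[Theorem 5.8]{G}. Let $m$ be least such that $D_{m+1}(0,0)$ vanishes for all $Q\in T$. Then $m\le n$ by Proposition~\ref{propRank}. As $T$ is irreducible and invariant under translation, $D_{m+1}=0$ always, while $D_1,\ldots,D_m$ are generically nowhere zero. The proof above then gives a Devron pair of width $m-1$.
\end{rmk}

\section{The discrete Toda system and polygon recutting}\label{secToda}

In this section $n\geq2$ is any integer. For $x,y\in\C^2$ define $\mu(x,y)=(y',x')$ by
\[
y'=(\lambda y_1,\lambda^{-1}y_2),\qquad x'=(\lambda x_1,\lambda^{-1}x_2),\qquad
\lambda=\frac{x_2+y_2}{x_1+y_1}.
\]
The map $\mu$ exchanges its two denominators $x_1+y_1$ and $x_2+y_2$. It is therefore an involution of the set where both are nonzero.

A state of the Toda system is a cyclic sequence of $2n$ vectors in $\C^2$, together with a choice of one of the two ways to divide it into adjacent pairs. Call the chosen pairs \emph{active} and the other adjacent pairs \emph{inactive}. The map $F$ applies $\mu$ to each active pair and then switches the choice. Let $U$ be the set of states in which every inactive pair has sum zero, and $V$ the set in which every active pair does. Switching the choice is a time reversal.

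\begin{thm}[{\cite[Theorem 8.1]{G}}]\label{thmToda}
The sets $U,V$ form a Devron pair for the Toda system of width $n-1$.
\end{thm}

\begin{proof}
The denominators of $F$ vanish on $V$. Put $p(x)=x_1x_2$. In a state of $U$, the two vectors of the $m$th inactive pair have a common value $p_m$ of $p$, where $m\in\Z/n\Z$. Assume that the $p_m$ are distinct and nonzero, as they are generically. Since $\mu$ exchanges the values of $p$ on a pair, the active pairs before step $k$ carry the values $(p_m,p_{m+k})$.

Consider first vectors of the form $(z,\bar z)$. This form is preserved by $\mu$, because $|\lambda|=1$. A pair of such vectors is singular only if $y=-x$, which forces $p(x)=p(y)$. Hence the first $n-1$ steps are regular for these states. Regularity is an open condition and both components of $U$ are vector spaces, so it holds generically on $U$.

Now suppose that the first $n-1$ steps are regular. Set
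\[
L(x)=\begin{bmatrix}1&tx_1\\tx_2&1\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Then $\det L(x)=1-t^2p(x)$ and
\begin{equation}\label{eqLax}
L(x)L(y)=\begin{bmatrix}1+t^2x_1y_2&t(x_1+y_1)\\t(x_2+y_2)&1+t^2x_2y_1\end{bmatrix}=J\,L(y')L(x')\,J.
\end{equation}
So $F$ preserves the cyclic product of all $2n$ matrices $L$ up to conjugation over $\C(t)$. Since $L(x)L(-x)=(1-t^2p(x))I$, this product begins as the scalar $\prod_m(1-t^2p_m)$, and hence it never changes.

After $n-1$ steps, take an active pair $(x,y)$. It carries the values $(p_m,p_m)$ for some $m$. At $t^2=1/p_m$ the whole product is zero, while every factor other than $L(x)$ and $L(y)$ is invertible. Thus $L(x)L(y)=0$ there, and \eqref{eqLax} gives $x+y=0$. The state lies in $V$, and Lemma~\ref{lemCheck} applies.
\end{proof}

\emph{Recutting} a plane polygon at a vertex reflects that vertex in the perpendicular bisector of its two neighbors. It is singular when the neighbors coincide. Bipartite recutting of a $2n$-gon acts alternately on all even and on all odd vertices, and a state records which class is next. Let $U$ consist of the states in which the vertices about to be recut all coincide, and $V$ of those in which the other $n$ vertices all coincide.

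\begin{thm}[{\cite[Theorem 7.3]{G}}]
The sets $U,V$ form a Devron pair for bipartite recutting of width $n-1$.
\end{thm}

\begin{proof}
Following \cite[Proposition 8.2]{G}, encode each directed side $z\in\C$ as the vector $(z,\bar z)$. Declare a pair of sides active if their common vertex is about to be recut. The conditions defining $U$ and $V$ then become those of Theorem~\ref{thmToda}. Recutting replaces consecutive sides $w,z$ by
\[
\bar z\,\frac{w+z}{\bar w+\bar z},\qquad \bar w\,\frac{w+z}{\bar w+\bar z}.
\]
So a step of recutting is a step of the Toda system followed by exchanging the two coordinates of every vector. This exchange commutes with the Toda map and preserves $V$.

For a generic polygon in $U$, the squared side lengths $p_m$ are distinct and nonzero. The preceding proof shows that its first $n-1$ steps are regular and end in $V$. Recutting is singular on $V$, and switching the class to be recut is a time reversal, so Lemma~\ref{lemCheck} applies once more.
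\end{proof}

\end{document}
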